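\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title{\bf Worst-case convex range searches in random $k$-d trees and quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of the worst convex range query in a random $k$-d tree or quadtree, in any dimension $d\ge2$. The range may be chosen after inspecting the tree, and the data may have any positive H\"older density on the cube. After subtracting the size of the output and dividing by $n^\beta$, where $(\beta+2)(\beta+1)^{d-1}=2^d$, the cost converges to a continuous random field. The convergence holds almost surely and with all moments, and it is uniform over all convex sets and all monotone sets. In particular, the largest number of cells met by a hyperplane is of exact order $n^\beta$. For uniform data the mean of the field is an explicit integral over the boundary of the range. Earlier results concerned axis-parallel ranges, or the mean cost of a convex range chosen independently of the data.
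\end{abstract}

\section{Introduction}

\subsection{Point search trees and non-orthogonal queries}

The quadtree \cite{FB} and the $k$-d tree \cite{Be} store multidimensional points in linear space, and are not tied to one type of query. Both divide space parallel to the axes. Many natural ranges are not aligned in this way: half-spaces, balls, polytopes, or the records on which a monotone score stays below a threshold. For such ranges the trees come with no guarantee. If the points lie on a diagonal line, a half-plane which just misses them forces the search through the entire tree. There are specialized structures of linear size which count the points of a simplex in time $O(n^{1-1/d})$ \cite{Ma}; see \cite{AE} for a survey. Here we ask how the standard trees behave when the data are random but the range is chosen by an adversary.

Fix $d\ge2$, and let $X_1,X_2,\dots$ be points of $U=[0,1]^d$. At each stage, $U$ is tiled by closed boxes called \emph{leaves}, the only leaf at the start being $U$. When $X_i$ is inserted, the leaf $\mathcal R_i$ which contains it becomes the \emph{cell} of a new node, and is split into new leaves. In the quadtree it is split by the $d$ axis-parallel hyperplanes through $X_i$. In the $k$-d tree only one of them is used: at depth $\ell$, the one orthogonal to direction $1+(\ell\bmod d)$. We treat the two trees together.

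A query with range $K\subseteq\R^d$ visits the nodes whose cells meet $K$. Its cost and the size of its output are
\[
O_n(K)=\#\{i\le n:\mathcal R_i\cap K\ne\emptyset\},\qquad N_n(K)=\#\{i\le n:X_i\in K\}.
\]
We say that a node is \emph{counted by $K$} if its cell meets $K$ but its point is not in $K$. The number $B_n(K)=O_n(K)-N_n(K)$ of such nodes is the \emph{overhead} of the query.

\subsection{The cost of queries in random trees}

In the results recalled here the $X_i$ are independent and uniform on $U$. Let $\beta\in(0,1)$ be the solution of
\begin{equation}\label{eq:beta}
(\beta+2)(\beta+1)^{d-1}=2^d,\qquad\text{and set}\qquad \alpha=1-\frac1d,\quad \gamma=\beta-\alpha .
\end{equation}
The inequality of arithmetic and geometric means gives $(\alpha+2)(\alpha+1)^{d-1}<2^d$. Hence $\gamma>0$, and in particular $\beta>1/2$. In the plane, $\beta=(\sqrt{17}-3)/2$.

\medskip\noindent\textbf{Partial match queries.}
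Let $\xi$ be uniform on $[0,1]$ and independent of the data. Flajolet and Puech \cite{FP} for $k$-d trees, and Flajolet, Gonnet, Puech and Robson \cite{FGPR} for quadtrees, proved that
\begin{equation}\label{eq:pm}
\E\, O_n(\{x:x_j=\xi\})\sim\kappa_j n^\beta,\qquad 1\le j\le d,
\end{equation}
for constants $\kappa_j>0$ which depend on the type of tree. The constants were computed by Chern and Hwang \cite{CH1,CH2}. For a fixed line $\{x_1=x\}$ in the planar quadtree, Curien and Joseph \cite{CJ} found a limiting mean proportional to $(x(1-x))^{\beta/2}$. Duch, Lau and Mart\'{\i}nez \cite{DLM} studied this profile in higher dimensions. In the plane, Broutin, Neininger and Sulzbach \cite{BNS} proved convergence of the whole process indexed by $x$, and Curien \cite{Cu} strengthened the mode of convergence.

\medskip\noindent\textbf{Orthogonal range queries.}
The mean cost of a randomly placed box was studied by Chanzy, Devroye and Zamora-Cura \cite{CDZ} and by Duch and Mart\'{\i}nez \cite{DM}. The authors of \cite{CDZ} asked whether the worst box obeys the same estimates. Broutin and Sulzbach \cite{BS} answered this in the plane: the overhead divided by $n^\beta$ converges uniformly over all rectangles. They split the cost into a volume term and one-sided partial match queries along the four sides. The fluctuations of the volume term disappear because $\beta>1/2$. This idea is our starting point.

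\medskip\noindent\textbf{Convex range queries.}
The paper \cite{CDZ} also bounds the mean cost of a convex range chosen independently of the data. It leaves open the cost of the \emph{worst} convex range. As far as we know, the order of this cost has not been determined even for half-planes and uniform points in the square. Nor do we know of a limit theorem for any of the costs above when the coordinates of the data are dependent. There are two obstacles. A slanted boundary is not a finite union of partial match queries. Moreover, convex sets form an infinite-dimensional family, so an adversary might hope to gain a constant factor at every scale and thereby raise the exponent. We show that no such gain is possible.

\subsection{Main results: joint convergence of all convex range queries}

A \emph{box} is a product of compact intervals, which may be reduced to points. For $\sigma\in\{-1,1\}^d$ let $\R^d_\sigma=\{x:\sigma_ix_i\ge0\text{ for all }i\}$. An \emph{orthant} is a translate of some $\R^d_\sigma$. A set $L$ is \emph{monotone} if $L-\R^d_\sigma=L$ for some $\sigma$. Our class of ranges is
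\[
\cK=\{K\subseteq\R^d\text{ closed}:\text{ every box disjoint from $K$ lies in an orthant disjoint from }K\}.
\]
It contains the closed monotone sets. It also contains the closed convex sets: a box disjoint from such a set is strictly separated from it by a hyperplane, and a half-space containing a box contains an orthant containing that box. The class is invariant under permutations of the coordinates and homeomorphisms of each axis.

We write $|\cdot|$ for Lebesgue measure, and $\|\cdot\|$ for the supremum norm of a vector or of a function on $\cK$. With $K\in\cK$ we associate the monotone sets $L_\sigma(K)=K-\R^d_\sigma$, and we put
\[
\dist(K,K')=\sum_\sigma\big|U\cap(L_\sigma(K)\,\triangle\, L_\sigma(K'))\big| .
\]
This pseudometric is at most a constant times the Hausdorff distance (Lemma~\ref{lem:geo}).

From now on the $X_i$ are independent, and their common law $\mu$ has a positive H\"older density $f$ on $U$. Thus, for some $A>0$ and $\vartheta\in(0,1]$,
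\begin{equation}\label{eq:holder}
|f(x)-f(y)|\le A f(y)\|x-y\|^\vartheta,\qquad x,y\in U.
\end{equation}

\begin{thm}\label{thm:main}
There is a bounded, uniformly continuous random field $\cF:\cK\to[0,\infty)$ such that, for all $p\ge1$ and $n\ge1$,
\[
\E\Big[\Big\|\frac{B_n}{n^\beta}-\cF\Big\|^p\Big]+\E\Big[\Big\|\frac{O_n-n\mu}{n^\beta}-\cF\Big\|^p\Big]\le C_p\,n^{-\eta p},\qquad \E\big[\|\cF\|^p\big]\le C_p .
\]
Here $\eta>0$ depends only on $(d,A,\vartheta)$, and $C_p$ only on $(d,A,\vartheta,p)$. In particular, both uniform convergences hold almost surely.\footnote{The supremum over $\cK$ of a linear combination of the $B_n$ depends only on the relative order of the coordinates of the data, so it is measurable. Expectations of other suprema may be read as outer expectations.}
\end{thm}

The worst case follows. We say that $K$ \emph{cuts} a box if the box meets both $K$ and its complement. When each node stores the size of its subtree, the number of nodes with a cut cell governs the cost of \emph{counting} the points of $K$.

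\begin{cor}\label{cor:worst}
(a) Let $\mathcal C$ be the class of hyperplanes, of closed half-spaces, of simplices, of closed convex sets or of closed monotone sets. Then, almost surely and with all moments,
\[
n^{-\beta}\sup_{K\in\mathcal C}B_n(K)\to\sup_{K\in\mathcal C}\cF(K),\qquad
n^{-\beta}\sup_{K\in\mathcal C}\{O_n(K)-n\mu(K)\}\to\sup_{K\in\mathcal C}\cF(K),
\]
and the limit is almost surely positive and finite.

(b) There is a random variable $\Xi$ with finite moments of all orders such that, for all $n$ and $m$, every Boolean combination of $m$ sets of $\cK$ cuts at most $\Xi\, m\, n^\beta$ of the cells $\mathcal R_1,\dots,\mathcal R_n$.
\end{cor}

For uniform data the field can be identified. Let $b_\theta$ be the density of the Beta$(\theta/2,\theta/2)$ law, extended by zero outside $(0,1)$, and let
\[
\rho_j(x)=b_{\beta+2}(x_j)\prod_{i\ne j}b_{\beta+1}(x_i).
\]
A line parallel to the $j$th axis meets $K\in\cK$ in a closed interval (Lemma~\ref{lem:geo}). Equip these lines with $(d-1)$-dimensional Lebesgue measure. Let $S_j^-$ and $S_j^+$ be its images under the maps which send a line to the lower and to the upper endpoint of that interval. Empty intervals and infinite endpoints are discarded. Define
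\begin{equation}\label{eq:Phi}
\Phi(K)=\frac12\sum_{j=1}^d\kappa_j\int\rho_j\,d(S_j^-+S_j^+).
\end{equation}
This is a bounded function on $\cK$. For a convex body with unit normal $\nu$, it is the surface integral of $\frac12\sum_j\kappa_j\rho_j|\nu_j|$ over $\partial K$.

Call \emph{round} one level of the quadtree, or $d$ consecutive levels of the $k$-d tree. Let $\T_k$ be the set of the $2^{dk}$ nodes reached after $k$ rounds, and let $Q_v$ be the cell of a node $v$. Let $\varphi_v$ be the affine map, increasing in each coordinate, which sends $Q_v$ onto $U$. In the $k$-d tree we compose it with the cyclic permutation of coordinates which puts the splitting direction of $v$ first. We write $K_v=\varphi_v(K)$.

\begin{proposition}\label{prop:id}
Suppose that $f\equiv1$. Then $\E\cF(K)=\Phi(K)$ for every $K\in\cK$. Moreover, in the sense of finite-dimensional distributions, $\cF$ is the only uniformly continuous field with mean $\Phi$ and square-integrable norm such that
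\begin{equation}\label{eq:fix}
(\cF(K))_{K\in\cK}\stackrel d=\Big(\sum_{u\in\T_1}|Q_u|^\beta\cF^{(u)}(K_u)\Big)_{K\in\cK},
\end{equation}
where the $\cF^{(u)}$ are independent copies of $\cF$, independent of the first round.
\end{proposition}

\noindent\textbf{Remarks.} In \cite{BS} the mean for a planar rectangle involves a function $g$ defined by an integral equation. Comparison with \eqref{eq:Phi} shows that $g$ is the distribution function of $b_{\beta+1}$. For non-uniform data we have no closed formula for the mean. We have not tried to optimize $\eta$.

\subsection{Strategy of the proof and combinatorial identities}

Following \cite{BS}, we separate volume from boundary:
\begin{equation}\label{eq:decomp}
O_n(K)-n\mu(K)=\big(N_n(K)-n\mu(K)\big)+B_n(K).
\end{equation}
For a rectangle, the boundary term is essentially a sum of one-sided partial match queries. For a general range this remains true cell by cell, because most of the cells which matter have one side much longer than the others. Such a cell behaves like an axis-parallel segment. We make this precise after translating the range by a tiny random vector, and we show separately that the translation hardly changes the mean.

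The inequality $\beta>1/2$ of \cite{BS} becomes $\beta>\alpha$, and we use it twice. First, it makes the volume term in \eqref{eq:decomp} negligible, uniformly over $\cK$. Second, it limits the adversary. At resolution $n^{-1/d}$ there are only $\exp(n^{\alpha+o(1)})$ different ranges. Given the tree at a slightly earlier time, the overhead of each of them is a sum of about $n^\beta$ small independent terms, so a union bound succeeds. Counting monotone sets on a grid in this way is classical in the theory of empirical processes \cite{Du}.

The geometric facts that we need are collected in the next lemma. For a box $Q$, let $Q^\sigma$ be the vertex such that $Q\subseteq Q^\sigma+\R^d_\sigma$.

\begin{lem}\label{lem:geo}
Let $K\in\cK$ and let $L$ be monotone.
\begin{enumerate}
\item[(i)] A box $Q$ meets $K$ if and only if $Q^\sigma\in L_\sigma(K)$ for all $\sigma$. Consequently $K=\bigcap_\sigma L_\sigma(K)$, axis-parallel lines meet $K$ in intervals, and a box cut by $K$ is cut by some $L_\sigma(K)$.
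\item[(ii)] When $U$ is divided into $N^d$ equal cubes, $L$ cuts at most $dN^{d-1}$ of them.
\item[(iii)] If $D$ is a cube of side $s$, then $|D\cap(L\triangle(L+z))|\le s^{d-1}\sum_i|z_i|$. Hence $\dist$ is at most a constant times the Hausdorff distance.
\item[(iv)] $K$ cuts at most $(1+2^d)\|B_n\|$ of the cells $\mathcal R_1,\dots,\mathcal R_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $x\in L_\sigma(K)$ exactly when $x+\R^d_\sigma$ meets $K$. So the first claim restates the definition of $\cK$. Applied to points it gives $K=\bigcap_\sigma L_\sigma(K)$, and the other claims follow.

(ii) If $L-\R^d_\sigma=L$, then $L$ cuts $Q$ exactly when $Q^\sigma\in L$ and $Q^{-\sigma}\notin L$. This happens at most once along each diagonal of cubes in direction $\sigma$. There are at most $dN^{d-1}$ such diagonals.

(iii) Translate one coordinate at a time, and note that $L$ meets an axis-parallel line in a half-line, the whole line or the empty set. If $K\subseteq K'+[-h,h]^d$, then $L_\sigma(K)\subseteq L_\sigma(K')+h\sigma$, which gives the second claim.

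(iv) A cut cell with $X_i\notin K$ is counted by $K$. For each cut cell with $X_i\in K$, choose a point of $\mathcal R_i\setminus K$ and an orthant which contains it and misses $K$. The chosen orthants with a given orientation have a closed monotone union, and $X_i$ lies outside it. So each of these cells is counted by one of $2^d$ sets of $\cK$.
\end{proof}

\subsection{Plan of the paper}

Section~\ref{sec:cells} contains estimates on the shapes of the cells and a weighted form of \eqref{eq:pm}. In Section~\ref{sec:mean} we find the mean overhead of a fixed range for uniform data. Section~\ref{sec:all} treats all ranges at once, for general densities. The main results are deduced in Section~\ref{sec:proofs}. The only result on search trees that we use without proof is \eqref{eq:pm}.

\section{Cells and random partial match queries}\label{sec:cells}

Constants denoted by $C$ or hidden in $O(\cdot)$ depend only on $(d,A,\vartheta)$, and on $p$ where moments are involved. They never depend on the range. We write $\|\cdot\|_{L^p}$ for the $L^p$ norm of a random variable.

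Inserting all the points produces the complete infinite tree. For a node $v$, let $X_v$ be its point and $\bar v$ its parent. Let $z_v$ be the centre of $Q_v$, and $w_1(v),\dots,w_d(v)$ its side lengths. Diameters are taken in the supremum norm. After applying $\varphi_v$, the subtree at $v$ is a tree of the same kind, whose points have a density $f_v$. By \eqref{eq:holder}, $f_v$ again satisfies \eqref{eq:holder}, and
\begin{equation}\label{eq:fv}
(1+A)^{-1}\le f_v\le 1+A,\qquad |f_v-1|\le A(\diam Q_v)^\vartheta .
\end{equation}

We let the points arrive at the times of an independent Poisson process of rate one, and write $B(t,K)$ for the overhead at time $t$. Node $v$ is born at time $\tau_v=\tau_{\bar v}+E_v/\mu(Q_v)$, where $\tau_{\bar v}=0$ for the root. The $E_v$ are independent standard exponential variables, independent of the family $(X_v)$. In particular,
\begin{equation}\label{eq:birth}
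\Prob\big(\tau_v\le T\mid (X_u)_u\big)\le\Prob\big(E_v\le T\mu(Q_v)\mid (X_u)_u\big)\le (T\mu(Q_v))^p,\qquad 0\le p\le1 .
\end{equation}

Our first lemma says that few cells touch the boundary and few cells are long.

\begin{lem}\label{lem:few}
There is $q=q(d,A)\ge1$ such that, for all $T\ge1$, $p\ge1$ and $j\le d$:
\begin{enumerate}
\item[(a)] if $f\equiv1$, then $\big\|\#\{v:\tau_v\le T,\ Q_v\cap\partial U\neq\emptyset\}\big\|_{L^p}\le CT^\alpha$;
\item[(b)] for every $f$ satisfying \eqref{eq:holder}, $\big\|\sum_{\tau_v\le T}w_j(v)^q\big\|_{L^p}\le CT^\alpha$.
\end{enumerate}
Moreover $\max_{u\in\T_k}\diam Q_u\to0$ in probability as $k\to\infty$.
\end{lem}

\begin{proof}
In case (a), let $g(v)$ be the indicator that $Q_v$ touches a given facet of $U$. In case (b), let $g(v)=w_j(v)^q$. Put $c(v)=\mu(Q_v)^\alpha g(v)\le1$. In case (a),
\[
\E\sum_{u\in\T_1}c(u)=\frac{2^{d-1}}{(1+\alpha)^d}=\frac1{2(1-\frac1{2d})^d}<1 .
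\]
In case (b), \eqref{eq:fv} gives $\E\sum_{u\in\T_1}w_j(u)^q\le2^d(1+A)/(q+1)$, which is less than one for large $q$. Iterating this bound proves the assertion about diameters. In both cases $\E\sum_{u\in\T_1}c(u)\le\lambda$ for a constant $\lambda<1$.

Let $Y_k=\sum_{i\le k}\sum_{v\in\T_i}c(v)$. Then $Y_{k+1}=1+\sum_{u\in\T_1}c(u)Y_k^u$. Given the first round, the $Y^u_k$ are independent versions of $Y_k$ for the densities $f_u$. For an integer $p$, let $y_p(k)$ be the supremum of $\E Y_k^p$ over the densities allowed. Expanding the $p$th power and using $c(u)^p\le c(u)$, we get
\[
y_p(k+1)\le\lambda y_p(k)+Cy_{p-1}(k)^p .
\]
By induction on $p$, $\sup_ky_p(k)<\infty$. Since $c$ decreases along branches, the sum $Y$ of $c(v)$ over all nodes is at most $2^d\sup_kY_k$. So $Y$ has bounded moments of every order.

Finally, $\sum_{\tau_v\le T}g(v)\le\sum_vg(v)\mathbf 1\{E_v\le T\mu(Q_v)\}$. Given the cells, the right side is a sum of independent $[0,1]$-valued variables, with mean at most $T^\alpha Y$ by \eqref{eq:birth}. Its conditional $p$th moment is therefore at most $C(1+T^\alpha Y)^p$.
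\end{proof}

\emph{In the rest of this section and in Section~\ref{sec:mean}, we assume that $f\equiv1$.}

Fix a depth $\ell$, and let $k$ be the number of rounds completed above it. Direction $i$ has been split $k_i\in\{k,k+1\}$ times, and a node of depth $\ell$ is specified by $d$ binary words of lengths $k_1,\dots,k_d$. For a fixed node the $d$ sides of the cell are independent. The $i$th side is distributed as the interval addressed by the $i$th word in the recursive uniform splitting of $[0,1]$. Hence, for $p_1,\dots,p_d\ge0$,
\begin{equation}\label{eq:prod}
\E\sum_{v\text{ of depth }\ell}\ \prod_{i}w_i(v)^{p_i}=\prod_i\Big(\frac2{1+p_i}\Big)^{k_i}.
\end{equation}
If the sum is restricted to the cells touching a given facet orthogonal to direction $j$, the numerator $2$ in the $j$th factor becomes $1$.

Both $(\beta+3)(\beta+1)^{d-1}$ and $(\beta+\frac32)^2(\beta+1)^{d-2}$ exceed $2^d$. This remains true when $\beta$ is replaced by some $\beta'\in(0,\beta)$. Using \eqref{eq:birth} with $p=\beta'$ and summing \eqref{eq:prod} over $\ell$, we obtain
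\begin{equation}\label{eq:thin}
\E\sum_{\tau_v\le T}e(v)\le CT^{\beta'},\qquad\text{where}\quad e(v)=\sum_iw_i(v)^2+\sum_{i\ne j}\sqrt{w_i(v)w_j(v)} .
\end{equation}
This is the sense in which the relevant cells are short segments. The next lemma describes where they lie.

\begin{lem}\label{lem:weighted}
There is $\eta_0>0$ such that, for $T\ge1$ and every $1$-Lipschitz function $\psi:U\to[-1,1]$,
\[
\E\sum_{\tau_v\le T}w_j(v)\psi(z_v)=\kappa_jT^\beta\int\psi\rho_j+O(T^{\beta-\eta_0}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:beta} and \eqref{eq:prod}, the formula $\E^*[\,\cdot\,]=\E\sum_{u\in\T_k}w_j(u)|Q_u|^\beta(\,\cdot\,)$ defines, consistently in $k$, the law of a nested sequence of boxes. Under this law all rounds and directions are independent. In each, one keeps the left or the right part of the side with probability $1/2$, and the length is multiplied by a Beta$(\theta,1)$ variable. Here $\theta=\beta+2$ in direction $j$, and $\theta=\beta+1$ in the other directions.

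\emph{The case $\psi\equiv1$.} Let $c(T)=\E\sum_{\tau_v\le T}w_j(v)$. This function is $1$-Lipschitz and $c(0)=0$. The subtree at $u\in\T_k$ contributes $w_j(u)\,c(|Q_u|(T-\tau_{\bar u})_+)$ in conditional mean, and $\E[|Q_u|\tau_{\bar u}]\le dk$. Taking $k=1$, we see that
\[
c(T)-\E\sum_{u\in\T_1}w_j(u)c(T|Q_u|)=O(\min\{1,T\}),
\]
where the bound by $T$ holds because both terms lie in $[0,T]$. So $F(s)=e^{-\beta s}c(e^s)$ solves the renewal equation
\[
F(s)=G(s)+\E^*F(s+\log|Q_u|),\qquad |G(s)|\le C\min\{e^{-\beta s},e^{(1-\beta)s}\},
\]
with $u\in\T_1$. Since $F(s)\le e^{(1-\beta)s}$, iteration gives $F=G+G*\omega$, where $\omega$ is the renewal density. The step $-\log|Q_u|$ is a sum of independent exponential variables with rates $\beta+2,\beta+1,\dots,\beta+1$. The Laplace transform of $\omega$ is therefore
\[
\frac{2^d}{(z+\beta+2)(z+\beta+1)^{d-1}-2^d}.
\]
This rational function has a simple pole at $0$ and no other pole with $\Re z\ge0$. Hence $\omega(s)$, and then $F(s)$, converges exponentially fast as $s\to\infty$. By \eqref{eq:pm} the limit of $F$ is $\kappa_j$. Thus, for some $\eta'\in(0,\beta)$,
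\begin{equation}\label{eq:c}
c(T)=\kappa_jT^\beta+O(T^{\beta-\eta'})\qquad\text{for all }T>0 .
\end{equation}

\emph{General $\psi$.} There are at most $2^{dk}$ nodes above $\T_k$. In the subtree at $u\in\T_k$, replace $\psi(z_v)$ by $\psi(z_u)$ and apply \eqref{eq:c}. The sum in the lemma becomes
\[
\kappa_jT^\beta\,\E^*[\psi(z_u)+O(\diam Q_u)]+O\big(2^{dk}(T^{\beta-\eta'}+k)\big).
\]
We have $\E^*\diam Q_u\le d(\frac{\beta+2}{\beta+3})^k$, so the boxes shrink to a point. Its coordinates are independent. Each of them solves $Z\stackrel d=VZ+(1-V)I$, where $V$ is Beta$(\theta,1)$, $I$ is a fair Bernoulli variable, and $V,I,Z$ are independent.

This equation has a unique solution, which has density $b_\theta$ by the stick-breaking identity \cite{Se}. Indeed, take independent Gamma variables $G_0,G_1,G_2$ with parameters $\theta/2,\theta/2,1$. Put $Z=G_1/(G_0+G_1)$ and $V=(G_0+G_1)/(G_0+G_1+G_2)$. The right side is then an equal mixture of Beta$(\frac\theta2,\frac\theta2+1)$ and Beta$(\frac\theta2+1,\frac\theta2)$, which is Beta$(\frac\theta2,\frac\theta2)$.

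So the limit point has density $\rho_j$, and $\E^*\psi(z_u)=\int\psi\rho_j+O(\E^*\diam Q_u)$. It remains to take for $k$ the integer part of a small multiple of $\log T$.
\end{proof}

We choose $\eta_0\le\beta-\beta'$, so that the bound in \eqref{eq:thin} is also $O(T^{\beta-\eta_0})$ for $T\ge1$.

\section{The mean cost of a fixed query}\label{sec:mean}

Let $m(T,K)=\E B(T,K)$ for uniform data. This section proves the following estimate.

\begin{proposition}\label{prop:mean}
There is $\eta_1\in(0,\gamma]$ such that $|m(T,K)-T^\beta\Phi(K)|\le CT^{\beta-\eta_1}$ for all $T>0$ and $K\in\cK$.
\end{proposition}

\subsection{A rough bound}

\begin{lem}\label{lem:rough}
For all $K\in\cK$ and $T>0$, we have $m(T,K)\le CT^\beta\log(2+T)$. The nodes lying at least $k$ rounds deep contribute at most $CT(2/3)^k$ to $m(T,K)$.
\end{lem}

\begin{proof}
Fix $p\in\{\beta,1\}$. Let $I_k(x)$ be the interval containing $x$ after $k$ levels of uniform splitting of $[0,1]$. Then $\E|I_k(x)|^p=P^k1(x)$, where
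\[
Pg(x)=\int_x^1u^pg\Big(\frac xu\Big)du+\int_0^x(1-u)^pg\Big(\frac{x-u}{1-u}\Big)du .
\]
We use the eigenfunction $h(x)=(x(1-x))^{p/2}$, which appears in \cite{CJ} for $p=\beta$. Direct integration gives
\[
Ph=\frac2{p+2}\,h,\qquad P1(x)=\frac{2-x^{p+1}-(1-x)^{p+1}}{p+1}\le\frac{1+2h(x)}{p+1}.
\]
Since $\frac1{p+1}<\frac2{p+2}$, iteration yields $\sup_x\E|I_k(x)|^p\le C(\frac2{p+2})^k$.

The cell of a counted node is cut by $K$, hence by some $L=L_\sigma(K)$. Walk from $Q_v^\sigma\in L$ to $Q_v^{-\sigma}\notin L$ along $d$ edges of the cell, in directions $1,\dots,d$ successively. One of these edges, say the one in direction $j$, leaves $L$. The line carrying this edge is determined by the other $d-1$ sides of the cell. So is the coordinate $x$ at which that line leaves $L$, and the $j$th side must contain $x$. Condition on the other sides and sum over the $j$th binary word. As in \eqref{eq:prod}, we get
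\[
\E\sum_{v\text{ of depth }\ell}|Q_v|^p\,\mathbf 1\{K\text{ cuts }Q_v\}\le C\Big(\frac{2^d}{(p+2)(p+1)^{d-1}}\Big)^k .
\]
The fraction equals $1$ for $p=\beta$ and $2/3$ for $p=1$. By \eqref{eq:birth}, depth $\ell$ contributes at most $C\min\{T^\beta,T(2/3)^k\}$ to $m(T,K)$. Summing over $\ell$ proves both claims.
\end{proof}

\subsection{Small translations of the range}

\begin{lem}\label{lem:shift}
Let $T\ge3$, $0<h\le1/(2\log T)$ and $\|y\|\le h^2$. Then, for all $K\in\cK$,
\[
m(T,K)\le m\big((1-h)^{-d}T,K+y\big)+C\big(T^\alpha+h^{1/4}T^\beta\log^2T\big).
\]
\end{lem}

\begin{proof}
Let $k_0=\lceil3\log T\rceil$. Call a node \emph{good} if it is less than $k_0$ rounds deep, its cell does not touch $\partial U$, and all the coordinates at which its strict ancestors split lie in $[h,1-h]$.

We first bound the contribution of the other nodes. Those which fail the first condition contribute $O(1)$, by Lemma~\ref{lem:rough}. Those which fail the second contribute $O(T^\alpha)$, by Lemma~\ref{lem:few}(a).

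For a node failing the third condition, consider the first ancestor $u$ which splits outside $[h,1-h]$, say in direction $j$. Then $Q_u$ touches the corresponding facet. Given $Q_u$, such a split has probability at most $\min\{1,h/w_j(u)\}\le(h/w_j(u))^{1/4}$. Given the split, Lemma~\ref{lem:rough} shows that the strict descendants of $u$ contribute at most $C(T|Q_u|)^\beta\log T$. So each facet accounts for at most
\[
Ch^{1/4}T^\beta\log T\cdot\E\sum_{u:\ Q_u\text{ touches the facet}}|Q_u|^\beta w_j(u)^{-1/4}.
\]
The expectation is finite by \eqref{eq:prod}, because $\beta>1/2$ and the factor for one round is
\[
\Big(\frac2{\beta+1}\Big)^{d-1}\frac1{\beta+3/4}=\frac{\beta+2}{2\beta+3/2}<1 .
\]

Now fix the address of a node $v$. The coordinates at which its strict ancestors split have a joint density, namely the product of the inverse lengths of the intervals being split. On the event that $v$ is good, add $y_i$ to each of these coordinates in direction $i$, for every $i$. Also add $y$ to $X_v$, and keep the variables $E_u$ unchanged. This map preserves Lebesgue measure. It keeps the splitting coordinates in $(0,1)$ and in the same relative order, so its image is again a possible configuration for the address $v$.

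The length of an interval along the branch changes only if exactly one of its endpoints belongs to $\{0,1\}$. That length is then at least $h$, so it is multiplied by a factor in $[1-h,1+h]$. Hence the density of the original configuration is at most $(1+h)^{dk_0}$ times that of its image. For the same reason, $\tau_v$ is multiplied by at most $(1-h)^{-d}$. The cell $Q_v$ does not touch $\partial U$, so it is translated by $y$, as is $X_v$. Thus $v$ is counted by $K$ before the map exactly when it is counted by $K+y$ afterwards.

Summing over $v$, we find that the good nodes contribute at most
\[
(1+h)^{dk_0}\,m\big((1-h)^{-d}T,K+y\big).
\]
The prefactor is $1+O(h\log T)$, and Lemma~\ref{lem:rough} completes the proof.
\end{proof}

\subsection{Randomly translated ranges}

For $0<\delta<1$, let $\chi(y)=\prod_i\delta^{-1}(1-|y_i|/\delta)_+$. This is a probability density on $[-\delta,\delta]^d$. Identity \eqref{eq:pv} below takes the place of the decomposition into one-sided partial match queries in \cite{BS}.

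\begin{lem}\label{lem:smooth}
For $T\ge1$ and $K\in\cK$,
\[
\int m(T,K+y)\chi(y)\,dy=T^\beta\Phi(K)+O\big(\delta^{1/4}T^\beta+\delta^{-2}T^{\beta-\eta_0}\big).
\]
\end{lem}

\begin{proof}
Let $\psi_j^\pm(x)=\int\chi(x-z)\,dS_j^\pm(z)$. The measures $S_j^\pm$ give mass at most $(2\delta)^{d-1}$ to a cube of side $2\delta$. So $\psi_j^\pm$ is bounded by $C\delta^{-1}$ and has Lipschitz constant at most $C\delta^{-2}$.

Fix a node $v$, and write $Q_v-X_v=\prod_i[-a_i^-,a_i^+]$. If $y$ has density $\chi$, the probability that $K+y$ counts $v$ is
\[
\pi_v=\int\chi(X_v-x)\,\mathbf 1\{x\notin K,\ (x+Q_v-X_v)\cap K\ne\emptyset\}\,dx .
\]
Let $j$ be the direction of the longest side of $Q_v$. Replace the box $x+Q_v-X_v$ by its intersection with the line through $x$ in direction $j$. This moves each vertex by a vector which does not depend on $x$, and whose $\ell^1$ norm is at most $\sum_{i\ne j}w_i(v)$. By Lemma~\ref{lem:geo}(i) and (iii), the integral changes by at most $C\delta^{-1}\sum_{i\ne j}w_i(v)\le C\delta^{-1}e(v)$.

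Consider a line in direction $j$ which meets $K$ in $[l,l']$. On this line the new indicator is that of $[l-a_j^+,l)\cup(l',l'+a_j^-]$, where a piece is omitted if the endpoint is infinite. The new integral is therefore
\[
a_j^+\psi_j^-(X_v)+a_j^-\psi_j^+(X_v)+O(\delta^{-2}w_j(v)^2).
\]
Adding the same terms for the other directions, and replacing $X_v$ by $z_v$, costs $O(\delta^{-2}e(v))$. Hence
\begin{equation}\label{eq:pv}
\pi_v=\sum_{i=1}^d\big(a_i^+\psi_i^-(z_v)+a_i^-\psi_i^+(z_v)\big)+O(\delta^{-2}e(v)).
\end{equation}

Given $Q_v$ and $\tau_v$, the point $X_v$ is uniform in $Q_v$, so $a_i^\pm$ has mean $w_i(v)/2$. Sum \eqref{eq:pv} over the nodes born by time $T$, and use \eqref{eq:thin} and Lemma~\ref{lem:weighted}. This gives
\[
\int m(T,K+y)\chi(y)\,dy=\frac{T^\beta}2\sum_i\kappa_i\int(\chi*\rho_i)\,d(S_i^-+S_i^+)+O(\delta^{-2}T^{\beta-\eta_0}).
\]
Finally, $b_{\beta+2}$ is H\"older on $\R$ with exponent $\beta/2>1/4$. Translating $b_{\beta+1}$ by at most $\delta$ changes it by $O(\delta^{(\beta+1)/2})$ in $L^1$. So for $\|y\|\le\delta$, the integral of $\sup_{x_i}|\rho_i(x+y)-\rho_i(x)|$ over the other $d-1$ coordinates is $O(\delta^{1/4})$. We may thus replace $\chi*\rho_i$ by $\rho_i$ with the stated error.
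\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
For bounded $T$ the claim follows from $m(T,K)\le T$. For large $T$, put $h=T^{-\eta_0/8}$, $\delta=h^2$ and $T_\pm=(1-h)^{\mp d}T$. Apply Lemma~\ref{lem:shift} to $(T,K,y)$ and to $(T_-,K+y,-y)$. For $\|y\|\le\delta$, it places $m(T,K)$ between $m(T_-,K+y)$ and $m(T_+,K+y)$, up to an error $O(T^\alpha+h^{1/4}T^\beta\log^2T)$. Integrate against $\chi$ and apply Lemma~\ref{lem:smooth}. Since $T_\pm^\beta=T^\beta(1+O(h))$ and $\delta^{-2}=T^{\eta_0/2}$, every error is smaller than $T^\beta$ by a power of $T$.
\end{proof}

\section{All queries at once}\label{sec:all}

We return to a general density $f$. For an integer $r\ge1$, define
\[
Z_r(K)=\sum_{u\text{ leaf at time }r}\mu(Q_u)^\beta\,\Phi(K_u),\qquad \Gamma_r=1+r^{-\beta}\|B(r,\cdot)\| .
\]
If $K$ does not cut $Q_u$, then $m(T,K_u)=0$ for all $T$, and so $\Phi(K_u)=0$. The parent of a cut leaf has a cut cell. Lemma~\ref{lem:geo}(iv) therefore shows that
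\begin{equation}\label{eq:cutleaves}
\text{every $K\in\cK$ cuts at most $C\Gamma_rr^\beta$ of the leaves at time $r$.}
\end{equation}
With $q$ from Lemma~\ref{lem:few}, set
\[
\zeta=\frac\gamma{2q},\qquad\varepsilon=\min\Big\{\frac\gamma{8d},\frac{\vartheta\zeta}2\Big\},\qquad\eta_2=\frac{\varepsilon\eta_1}3 .
\]
An event holds \emph{with overwhelming probability} if its complement has probability $O(t^{-p})$ for every $p$.

\begin{proposition}\label{prop:step}
Let $t$ be a large integer and $r=\lceil t^{1-\varepsilon}\rceil$. With overwhelming probability, for all integers $s\in[t,2t]$,
\[
\big\|s^{-\beta}B(s,\cdot)-Z_r\big\|\le C\,\Gamma_r\,t^{-\eta_2}.
\]
\end{proposition}

\begin{proof}
In this proof, leaves are those of time $r$, and $\E_r$ is the conditional expectation given the process up to that time. Conditionally, the leaves evolve independently. Put $\Lambda=t^\varepsilon\log^3t$. Call a leaf \emph{small} if its diameter is at most $t^{-\zeta}$, and \emph{large} otherwise.

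\medskip\noindent\emph{Step 1: the leaves.} With overwhelming probability:
\begin{enumerate}
\item[(a)] there are at most $Cr$ leaves, and each satisfies $2t\mu(Q_u)\le\Lambda$;
\item[(b)] there are at most $t^{\beta-\gamma/2+\varepsilon}$ large leaves.
\end{enumerate}
The first part of (a) is a Poisson tail bound. For the second, let $\lambda=(\log t)^2/r$. A box of volume at least $\lambda$ in $U$ has all its sides at least $\lambda$. So it contains a box of volume at least $\lambda/2$ whose vertices lie on the grid of mesh $1/\lceil4d/\lambda\rceil$. There are $O(t^{2d})$ such grid boxes. The interior of each is empty at time $r$ with probability at most $\exp(-(\log t)^2/(2+2A))$. Since the interior of a leaf contains no data point, all leaves have volume less than $\lambda$ with overwhelming probability, and (a) follows.

For (b), the parent $v$ of a large leaf satisfies $\sum_jw_j(v)^q\ge t^{-\gamma/2}$. So there are at most $1+2^dt^{\gamma/2}\sum_j\sum_{\tau_v\le r}w_j(v)^q$ large leaves. Now apply Lemma~\ref{lem:few}(b) and Markov's inequality, noting that $\alpha+\gamma/2=\beta-\gamma/2$.

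From now on we condition on a history up to time $r$ for which (a) and (b) hold.

\medskip\noindent\emph{Step 2: comparison with uniform data.} During $(r,s]$, a leaf $u$ evolves like a tree with density $f_u$ run for the time $T_u=(s-r)\mu(Q_u)\le\Lambda$. Let $\mathcal L$ be the likelihood ratio of this Poisson process with respect to the uniform one. If the leaf is small, \eqref{eq:fv} shows that under the uniform law
\begin{equation}\label{eq:lr}
\E(\mathcal L-1)^2=\exp\Big(T_u\int(f_u-1)^2\Big)-1\le C\Lambda t^{-2\vartheta\zeta}\le C\Lambda^{-2}.
\end{equation}
Let $M_u$ be the number of points which fall in $Q_u$ during $(r,2t]$. With overwhelming probability:
\begin{enumerate}
\item[(c)] $M_u\le8\Lambda$ for every leaf;
\item[(d)] in each small leaf $u$, at most $\Lambda^\alpha t^{\varepsilon\gamma/2}$ of the nodes born by time $2t$ have a cell touching $\partial Q_u$.
\end{enumerate}
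Indeed, (c) is a Poisson tail bound. For a single leaf with uniform data, (d) follows from Lemma~\ref{lem:few}(a) and Markov's inequality. The bound transfers to $f_u$ by \eqref{eq:lr} and the Cauchy--Schwarz inequality, and we then sum over the leaves.

Call a node \emph{inner} if it is born during $(r,2t]$ and its cell lies in the interior of a small leaf. Let $B^\circ(s,K)$ be the number of inner nodes born by time $s$ and counted by $K$. A counted node born after time $r$ lies in a leaf cut by $K$. So, by \eqref{eq:cutleaves} and (b)--(d), for all $K$ and $s$,
\begin{equation}\label{eq:outer}
0\le B(s,K)-B^\circ(s,K)\le C\Gamma_rr^\beta\Lambda^\alpha t^{\varepsilon\gamma/2}+8\Lambda t^{\beta-\gamma/2+\varepsilon}\le C\Gamma_rt^{\beta-\eta_2}.
\end{equation}

Next consider the contribution of a small cut leaf to $\E_rB^\circ(s,K)$. By \eqref{eq:lr} and the Cauchy--Schwarz inequality, it changes by $O(1)$ if $f_u$ is replaced by $1$. By Lemma~\ref{lem:few}(a) and Proposition~\ref{prop:mean}, it thus equals $T_u^\beta\Phi(K_u)+O(\Lambda^{\beta-\eta_1})$. Summing over the leaves gives
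\[
\big|\E_rB^\circ(s,K)-(s-r)^\beta Z_r(K)\big|\le C\Gamma_rr^\beta\Lambda^{\beta-\eta_1}+C\Lambda t^{\beta-\gamma/2+\varepsilon},
\]
where the last term accounts for the large leaves in $Z_r$. Moreover $s^\beta Z_r(K)\le C\Gamma_rr^\beta\Lambda^\beta\le C\Gamma_rt^\beta\log^3t$, and $r/s\le2t^{-\varepsilon}$. Therefore
\begin{equation}\label{eq:condmean}
\big|\E_rB^\circ(s,K)-s^\beta Z_r(K)\big|\le C\Gamma_rt^{\beta-\eta_2},\qquad\E_rB^\circ(s,K)\le C\Gamma_rt^\beta\log^3t .
\end{equation}

\medskip\noindent\emph{Step 3: reduction to finitely many ranges.} Let $N=\lceil t^{1/d}\rceil$. The \emph{trace} of $K$ is the family of intersections of the sets $L_\sigma(K)$ with the grid $\{0,1/N,\dots,1\}^d$. Each intersection is determined by its number of points on the $(N+1)^{d-1}$ grid lines in direction $1$. So there are at most $\exp(Ct^\alpha\log t)$ traces. Choose deterministically one representative in $\cK$ for each trace.

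Let $W$ be the union of the grid cubes cut by some $L_\sigma(K)$. It depends only on the trace, and $|W|\le Ct^{-1/d}$ by Lemma~\ref{lem:geo}(ii). If $K'$ is the representative of $K$, then $L_\sigma(K)$ and $L_\sigma(K')$ agree on $U\setminus W$ for each $\sigma$.

Call \emph{marks} of a node its point and the vertices of its cell. Let $J(W)$ be the number of inner nodes with a mark in $W$. By Lemma~\ref{lem:geo}(i), whether $K$ counts a node depends only on which marks belong to which sets $L_\sigma(K)$. Hence
\begin{equation}\label{eq:net}
|B^\circ(s,K)-B^\circ(s,K')|\le J(W).
\end{equation}

Consider a mark of an inner node in the leaf $u$. Each of its coordinates is the corresponding coordinate of one of the $M_u$ points of the leaf. This leaves $M_u^d$ candidate positions. Given $M_u$, each candidate has a density on $Q_u$ bounded by $(1+A)^d/|Q_u|$. If some candidate falls in $W$, the leaf contributes at most $M_u$ to $J(W)$, and otherwise it contributes nothing. Since $\E_rM_u^{d+1}\le C\Lambda^dt|Q_u|$, we obtain
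\begin{equation}\label{eq:marks}
\E_rJ(W)\le C\sum_u\E_r[M_u^{d+1}]\frac{|W\cap Q_u|}{|Q_u|}\le C\Lambda^dt|W|\le C\Lambda^dt^\alpha\le Ct^{\beta-\gamma/4}.
\end{equation}

\medskip\noindent\emph{Step 4: concentration.} We use Bernstein's inequality \cite[Chapter 2]{BLM} in the following form. If $S$ is a sum of independent variables with values in $[0,M]$, then for $x>0$,
\begin{equation}\label{eq:bern}
\Prob\big(|S-\E S|>2\sqrt{Mx\,\E S}+2Mx\big)\le2e^{-x}.
\end{equation}
Let $S$ be one of the variables $J(W)$, or one of the $B^\circ(s,K')$ with $K'$ a representative. Conditionally, $S$ is a sum of independent terms, and the term of leaf $u$ is at most $M_u$. Truncate each term at $8\Lambda$. Under (c) this does not change $S$, and by (a) it changes $\E_rS$ by $O(re^{-\Lambda})$.

Take $x=t^\alpha\log^2t$ in \eqref{eq:bern}. The number of variables $S$ is at most $\exp(Ct^\alpha\log t)$. By a union bound, \eqref{eq:condmean} and \eqref{eq:marks}, with overwhelming probability they all satisfy
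\[
|S-\E_rS|\le C\sqrt{\Lambda x\,\Gamma_rt^\beta\log^3t}+C\Lambda x\le C\Gamma_rt^{\beta-\gamma/4}.
\]
Inequality \eqref{eq:net} also holds for the conditional means. So, for every $K\in\cK$,
\[
|B^\circ(s,K)-\E_rB^\circ(s,K)|\le|B^\circ(s,K')-\E_rB^\circ(s,K')|+J(W)+\E_rJ(W)\le C\Gamma_rt^{\beta-\gamma/4}.
\]
Together with \eqref{eq:outer} and \eqref{eq:condmean}, this proves the proposition.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first deal with the volume term in \eqref{eq:decomp}. Bounds of this type are well known for monotone sets \cite{Du}, and we include the short argument.

\begin{lem}\label{lem:volume}
With probability $1-O(n^{-p})$ for every $p$, we have $\|N_n-n\mu\|\le Cn^\alpha\log^3n$.
\end{lem}

\begin{proof}
Let $k$ be the largest integer with $2^{dk}\le n$. By \eqref{eq:bern}, with the required probability, every dyadic cube $D$ of level at most $k$ satisfies $|N_n(D)-n\mu(D)|\le C\sqrt{n|D|}\log^2n$.

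By Lemma~\ref{lem:geo}(i) and (ii), a set $K\in\cK$ cuts at most $C2^{i(d-1)}$ cubes of level $i$. Decompose $K\cap U$ into the maximal dyadic cubes of level at most $k$ which it contains, and a remainder. The parent of a maximal cube is cut, so there are at most $C2^{i(d-1)}$ maximal cubes of level $i$. Their total discrepancy is at most
\[
C\sum_{i\le k}2^{i(d-1)}\sqrt{n2^{-id}}\,\log^2n\le Cn^\alpha\log^3n .
\]
The remainder is covered by at most $Cn^\alpha$ cut cubes of level $k$. For each of these, $N_n(D)+n\mu(D)\le C\log^2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Convergence.} All times in this part are integers. Let
\[
D_t=\max_{t\le s\le2t}\big\|s^{-\beta}B(s,\cdot)-t^{-\beta}B(t,\cdot)\big\| .
\]
On the exceptional event of Proposition~\ref{prop:step}, we bound $D_t$ by the number of points at time $2t$ and use the Cauchy--Schwarz inequality. This gives $\|D_t\|_{L^p}\le Ct^{-\eta_2}\|\Gamma_r\|_{L^p}$ for all $t\ge1$, where $r=\lceil t^{1-\varepsilon}\rceil\le t$. Consequently the numbers $g_i=\max_{s\le2^i}\|\Gamma_s\|_{L^p}$ satisfy
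\[
g_{i+1}\le g_i\,(1+C2^{-i\eta_2}),
\]
so they are bounded. Hence $\|D_t\|_{L^p}\le Ct^{-\eta_2}$. Summing over dyadic intervals of time, we see that $t^{-\beta}B(t,\cdot)$ converges uniformly, almost surely, to a non-negative field $\cF$. We also obtain
\[
\E\|\cF\|^p\le C,\qquad \E\|t^{-\beta}B(t,\cdot)-\cF\|^p\le Ct^{-\eta_2p}.
\]

Let $n_\pm=\lceil n\pm n^{2/3}\rceil$. With probability $1-O(n^{-p})$ for every $p$, the $n$th point arrives between times $n_-$ and $n_+$. In that case $B(n_-,\cdot)\le B_n\le B(n_+,\cdot)$. Since $(n_\pm/n)^\beta=1+O(n^{-1/3})$ and $B_n\le n$, the bound for $B_n$ follows with $\eta=\min\{\eta_2,1/3,\gamma/2\}$. The bound for $O_n$ follows from \eqref{eq:decomp} and Lemma~\ref{lem:volume}. Taking $p>1/\eta$, the Borel--Cantelli lemma gives almost sure convergence.

\emph{Continuity.} Consider uniform data and $T\ge1$. A node counted by exactly one of $K$ and $K'$ has a mark in $\bigcup_\sigma L_\sigma(K)\triangle L_\sigma(K')$. We use Lemma~\ref{lem:few}(a) for the cells touching $\partial U$, and the argument for \eqref{eq:marks} for the others. This gives
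\[
|m(T,K)-m(T,K')|\le CT^\alpha+CT^{d+1}\dist(K,K').
\]
By Proposition~\ref{prop:mean}, $\Phi$ is therefore uniformly continuous. Since $\dist(K_u,K_u')\le\dist(K,K')/|Q_u|$, so is each $Z_r$, for any density $f$. By Proposition~\ref{prop:step}, a subsequence of $(Z_r)$ converges uniformly to $\cF$ almost surely. Hence $\cF$ is uniformly continuous.
\end{proof}

Fix $k$. The overhead $B_n(K)$ differs by at most $2^{dk}$ from the sum of the overheads of the ranges $K_u$ in the subtrees at $u\in\T_k$. The proportion of the points stored in the subtree at $u$ tends to $\mu(Q_u)$. Applying Theorem~\ref{thm:main} in each subtree, we obtain, almost surely for all $K\in\cK$,
\begin{equation}\label{eq:rec}
\cF(K)=\sum_{u\in\T_k}\mu(Q_u)^\beta\cF^u(K_u).
\end{equation}
Given the first $k$ rounds, the $\cF^u$ are independent limit fields for the densities $f_u$.

\begin{proof}[Proof of Proposition~\ref{prop:id}]
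The mean is given by Proposition~\ref{prop:mean} and the convergence of $t^{-\beta}B(t,K)$ in $L^1$. Equation \eqref{eq:fix} is \eqref{eq:rec} with $k=1$.

Let $\mathcal G$ be any solution with the stated properties. By iteration, it is distributed as $K\mapsto\sum_{u\in\T_k}|Q_u|^\beta\mathcal G^{(u)}(K_u)$, with copies $\mathcal G^{(u)}$ independent of each other and of the cells. By \eqref{eq:prod} and $\beta>1/2$,
\[
\E\Big[\Big(\sum_{u\in\T_k}|Q_u|^\beta\big(\mathcal G^{(u)}(K_u)-\Phi(K_u)\big)\Big)^2\Big]\le\E\|\mathcal G\|^2\Big(\frac2{1+2\beta}\Big)^{dk}\longrightarrow0 .
\]
So the finite-dimensional distributions of $\mathcal G$ are the limits of those of $K\mapsto\sum_{u\in\T_k}|Q_u|^\beta\Phi(K_u)$, which do not depend on $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
(a) Convergence and finiteness follow from Theorem~\ref{thm:main}, so only positivity remains. Each of the classes is preserved by the maps $\varphi_u^{-1}$. By \eqref{eq:Phi}, each contains a set $K^0$ with $\Phi(K^0)>0$.

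Suppose first that $f\ge1-\delta$. Then $\E B_n(K^0)$ is at least $(1-\delta)^n$ times its value for uniform data. Theorem~\ref{thm:main} gives
\[
\E\cF(K^0)\ge(1-\delta)^n\big(\Phi(K^0)-Cn^{-\eta}\big)-Cn^{-\eta}.
\]
Fix $n$ large, and then $\delta$ small, so that the right side is at least $\Phi(K^0)/2$. Since $\E\|\cF\|^2\le C$, there is $c>0$ such that $\Prob(\cF(K^0)>0)\ge c$ for all densities $f\ge1-\delta$ satisfying \eqref{eq:holder}.

Now let $f$ be general. By \eqref{eq:fv} and Lemma~\ref{lem:few}, the probability that $f_u\ge1-\delta$ for all $u\in\T_k$ tends to one. If $\cF^u(K^0)>0$ for one such $u$, then $\cF(\varphi_u^{-1}(K^0))>0$ by \eqref{eq:rec}. Hence
\[
\Prob\Big(\sup_{K\in\mathcal C}\cF(K)=0\Big)\le(1-c)^{2^{dk}}+o(1)\xrightarrow[k\to\infty]{}0 .
\]

(b) A cell cut by a Boolean combination of sets is cut by one of them. By Lemma~\ref{lem:geo}(iv), we may take $\Xi=(1+2^d)\sup_nn^{-\beta}\|B_n\|$. Summing the bound of Theorem~\ref{thm:main} over $n$, for $p>1/\eta$, shows that $\Xi$ has finite moments of all orders.
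\end{proof}

\end{document}
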